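\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Embedding pre-Hilbert categories without a generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Hilb}{\cat{Hilb}}
\newcommand{\preHilb}{\cat{preHilb}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inprod}[2]{\langle #1\,|\,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that every small pre-Hilbert category embeds into the category of pre-Hilbert spaces over an ordered involutive division ring, preserving the dagger and all finite (co)limits. No tensor product, generator or base field is assumed. The key step is that a Hermitian form with linear entries and no rational zero remains anisotropic over Cohn's free field. The division ring cannot always be taken commutative. It can when the category is monoidal and its unit is a generator, which settles a conjecture of Heunen. A countable pre-Hilbert category embeds into the category of Hilbert spaces, reflecting positivity, if and only if it is Archimedean; this fails in cardinality $\aleph_1$. We also show that Heunen's embedding into Hilbert spaces needs an additional hypothesis, and prove a corrected version.
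\end{abstract}

\section{Introduction}

Every small Abelian category has a faithful exact functor to Abelian groups, and the Freyd--Mitchell theorem refines this to a full embedding into modules~\cite{freyd}. These theorems need no hypothesis beyond smallness. They are the reason that one may argue with elements in any Abelian category.

Heunen~\cite{heunen} began the corresponding programme for Hilbert spaces. His main theorem \cite[Theorem~4]{heunen} concerns locally small dagger categories such that:
\begin{enumerate}
\item finite dagger biproducts and dagger equalisers exist, and dagger monos are kernels;
\item there is a symmetric dagger monoidal structure;
\item the unit $I$ is a generator;
\item $I$ is simple, with at most continuum many endomorphisms;
\item each morphism is bounded by a scalar.
\end{enumerate}
It asserts a faithful exact functor to $\Hilb$ that preserves the dagger up to an isomorphism of the base field. He conjectured that simplicity can be dropped if the target is a category of functors into pre-Hilbert spaces, and asked whether the generator can be dropped too \cite[Section~7.2]{heunen}.

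This article proves an embedding theorem from condition~1 alone, and then examines when the target can be made more classical. Here an embedding preserves the dagger strictly.
\begin{itemize}
\item Every small category satisfying 1 embeds into pre-Hilbert spaces over an ordered division ring (Theorem~\ref{thm:main}). It also embeds into a category that satisfies 1 and has a simple generator (Corollary~\ref{cor:simple}).
\item Under 1--3 there is a monoidal embedding into a power of the category of pre-Hilbert spaces over $R[i]$, for a real closed field $R$ (Theorem~\ref{thm:monoidal}). This is the conjecture. Without 3, no commutative field need suffice, even if 4 and 5 hold (Proposition~\ref{prop:noncomm}).
\item A countable category satisfying 1 embeds into $\Hilb$, reflecting positivity, exactly when it is Archimedean (Theorem~\ref{thm:hilb}). Countability cannot be weakened (Proposition~\ref{prop:ulam}).
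\end{itemize}
Some Archimedean hypothesis is unavoidable. Proposition~\ref{prop:ultra} gives a category satisfying 1--5 with no faithful exact functor to $\Hilb$ at all, so \cite[Theorem~4]{heunen} does not hold as stated. Theorem~\ref{thm:monoidalhilb} is a corrected version.

Later work has mostly added axioms in order to obtain an equivalence. Heunen and Kornell~\cite{heunenkornell} characterise the category of Hilbert spaces by adding directed colimits of dagger monos. Lack and Tobin~\cite{lacktobin} remove the tensor product from that characterisation, and Paseka and Vetterlein~\cite{paseka} give a variant. All of these rest on a simple object from which the scalars are read off. Di Meglio~\cite{dimeglio} studies condition~1 on its own, as the proper analogue of the Abelian axioms, and we work in his setting. Di Meglio and Heunen~\cite{dimeglioheunen} conjecture a description by Hilbert modules for complete such categories with a generator. That is a different question, which we do not address.

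There are also representation theorems that presuppose more structure. Every small C*-category has a faithful representation on Hilbert spaces~\cite{glr}, and there are versions for Archimedean ordered $*$-rings and $*$-algebras~\cite{cimpric,schotz}. Such representations need not preserve kernels. The closest predecessor of Theorem~\ref{thm:main} is due to Netzer and Thom~\cite{netzerthom}. They represent any complex $*$-algebra in which sums of Hermitian squares vanish only trivially on pre-Hilbert spaces over a field $R[i]$; see also~\cite{cimpric26} for representations over ordered fields. Their argument separates convex cones over $\R$. Condition~1 provides only rational scalars, and Proposition~\ref{prop:noncomm} shows that their conclusion then fails. We avoid separation altogether, by treating the endomorphisms of the category as noncommuting indeterminates.

Section~\ref{sec:cats} fixes the definitions. Section~\ref{sec:field} proves the anisotropy theorem for free fields. Section~\ref{sec:extension} extends scalars to obtain the embeddings into pre-Hilbert spaces, and Section~\ref{sec:completion} treats Hilbert spaces. Section~\ref{sec:conclusion} discusses consequences and what is left open. The counterexamples are in Appendix~\ref{sec:examples}.

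\section{Pre-Hilbert categories}\label{sec:cats}

A \emph{dagger} is an involutive, contravariant, identity-on-objects endofunctor $\dag$. A \emph{dagger mono} is a morphism $m$ with $m^\dag m=1$. \emph{Dagger equalisers} and \emph{dagger kernels} are those given by dagger monos. A \emph{dagger biproduct} is a biproduct whose projections are the daggers of its injections.

\begin{definition}
A \emph{pre-Hilbert category} is a dagger category with finite dagger biproducts and dagger equalisers, in which each dagger mono is a kernel. It is \emph{monoidal} when it carries a symmetric monoidal structure with unitary coherence isomorphisms and $(f\otimes g)^\dag=f^\dag\otimes g^\dag$.
\end{definition}

The first notion is the pre-Hilbert $*$-category of~\cite{dimeglio}, and the second is the pre-Hilbert category of~\cite{heunen}. By~\cite{dimeglio}, pre-Hilbert categories are exactly the additive dagger categories with finite dagger biproducts and dagger kernels. We use this description throughout. An object is \emph{simple} when it has exactly two subobjects, and a \emph{generator} when morphisms out of it distinguish parallel morphisms. The cardinality of a category is that of its set of morphisms.

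Write $|f|^2=f^\dag f$. An endomorphism $a$ is \emph{positive}, written $a\geq0$, when $a=|f|^2$ for some morphism $f$. For $f\colon X\to Y$ and $g\colon X\to Z$, the morphism $(f,g)\colon X\to Y\oplus Z$ satisfies $|(f,g)|^2=|f|^2+|g|^2$. So sums of positive morphisms are positive. Parts (a)--(c) of the next lemma are known~\cite{heunen,vicary,dimeglio}; for (d), compare the treatment of Douglas' lemma in~\cite{dimeglio}.

\begin{lemma}\label{lem:basic}
In a pre-Hilbert category:
\begin{enumerate}
\item[(a)] each morphism factors as $me$, with $e$ epic and $m$ dagger monic;
\item[(b)] if $|f_1|^2+\dots+|f_n|^2=0$, then each $f_i$ is zero;
\item[(c)] each $a\geq1$ is invertible, so homsets are rational vector spaces;
\item[(d)] if $a$ is self-adjoint, $e$ is epic and $e^\dag ae\geq0$, then $a\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $q$ be a cokernel of $f$ and $m$ a dagger kernel of $q$, and write $f=me$. If $ge=0$, then $gm^\dag f=0$. So $gm^\dag$ factors through $q$, and $g=gm^\dag m=0$.

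For (b) we may take $n=1$. If $f=me$ and $|f|^2=0$, then $e^\dag e=0$. Hence $e^\dag=0$, because $e$ is epic.

For (c), write $a=|(1,f)|^2$ and factor $(1,f)=me$. Then $e$ is epic and split monic, hence invertible, and $a=e^\dag e$.

For (d), write $e^\dag ae=|h|^2$ and factor $(e,h)=(u,v)e'$ as in (a). Cancelling $e'$ and its dagger gives $u^\dag au=|v|^2$. Therefore $u^\dag(1+a)u=|u|^2+|v|^2=1$, and $u$ is split monic. It is also epic, since $ue'=e$. So $u$ is invertible and $a=|vu^{-1}|^2$.
\end{proof}

The targets of our embeddings are as follows; the definition agrees with that of~\cite{dimeglio}.

\begin{definition}
An \emph{ordered division ring} is a division ring $D$ with an involution $*$ and a set $D^+$ of self-adjoint elements such that
\[
1\in D^+,\quad D^++D^+\subseteq D^+,\quad d^*D^+d\subseteq D^+\ \ (d\in D),\quad D^+\cap-D^+=\{0\}.
\]
A \emph{pre-Hilbert space} over $D$ is a right vector space with a Hermitian form such that $\inprod vv\in D^+\setminus\{0\}$ for $v\neq0$. These spaces and their adjointable linear maps form the dagger category $\preHilb_D$.
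\end{definition}

Notice that the order on $D$ may be partial. By the Gram--Schmidt process, a finite-dimensional subspace of a pre-Hilbert space has an orthogonal basis and an orthogonal projection. In particular, the finite-dimensional pre-Hilbert spaces over $D$ form a pre-Hilbert category.

A functor is \emph{exact} when it preserves finite limits and colimits. An \emph{embedding} is a faithful exact functor that preserves the dagger. For a set $J$, an embedding into $[J,\cat K]$ is a jointly faithful $J$-indexed family of exact dagger functors into $\cat K$. A functor $F$ into $\preHilb_D$ or $\Hilb$ \emph{reflects positivity} if a self-adjoint $a$ is positive whenever $\inprod v{F(a)v}\geq0$ for all $v$. Taking $a=-|f|^2$ shows that an additive dagger functor with this property is faithful.

\begin{lemma}\label{lem:exact}
A dagger functor $F$ from a pre-Hilbert category to $\preHilb_D$ or $\Hilb$ is exact if and only if it is additive and sends monos to injections.
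\end{lemma}
\begin{proof}
Necessity holds because each vector defines an adjointable map out of the one-dimensional space. For sufficiency, let $k$ be a dagger kernel of $f$. Then $(f,k^\dag)$ is monic. If $F(f)v=0$, then both $F(f)$ and $F(k^\dag)$ annihilate $v-F(kk^\dag)v$, so this vector is zero. Thus $F(k)$ is an adjointable isometry onto the null space of $F(f)$, and hence a kernel. An additive functor preserving kernels preserves finite limits, and the dagger takes care of colimits.
\end{proof}

\section{The scalar field}\label{sec:field}

This section supplies the division ring. Let $W$ be a rational vector space with a linear involution. Its tensor algebra $T(W)$ is the free associative $\Q$-algebra on any basis of $W$, and inherits an involution $*$ that reverses products. A matrix over $T(W)$ is \emph{linear} when its entries lie in $\Q\oplus W$. An $n\times n$ matrix is \emph{full} when it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We use three facts from Cohn's theory.
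\begin{enumerate}
\item[(C1)] The ring obtained from $T(W)$ by universally inverting all full matrices is a division ring $D=D(W)$ containing $T(W)$, the \emph{free field} \cite[Section~7.5]{cohnfir}.
\item[(C2)] Each element of $D$ has the form $uL^{-1}v$, for a full linear matrix $L$, a rational row $u$ and a rational column $v$~\cite{cohnreutenauer}.
\item[(C3)] If a linear $n\times n$ matrix $L$ is not full, there are subspaces $U_1,U_2\subseteq\Q^n$ with $\dim U_1+\dim U_2>n$ and $u_1^*Lu_2=0$ for all $u_1\in U_1$, $u_2\in U_2$ \cite[Corollary~6.3.6]{cohnskew}.
\end{enumerate}
Conjugate transposition preserves fullness, so by (C1) the involution extends to $D$. For a subspace $U\subseteq\Q^n$, let $U_D\subseteq D^n$ be its right $D$-span. The operation $U\mapsto U_D$ preserves dimensions and intersections.

\begin{theorem}\label{thm:aniso}
Let $G$ be a self-adjoint linear $m\times m$ matrix. If $u^*Gu\neq0$ for all nonzero $u\in\Q^m$, then $x^*Gx\neq0$ for all nonzero $x\in D^m$.
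\end{theorem}
\begin{proof}
Suppose that $x\neq0$ and $x^*Gx=0$. We first describe $x$ by linear equations. Applying (C2) to each entry and forming a block sum gives $x=BL_0^{-1}v$, with $L_0$ full and linear of some size $N$, and with $B$ and $v\neq0$ rational. Put $z=L_0^{-1}v$, and multiply $L_0$ on the left by a rational matrix with kernel $\Q v$. This yields a linear matrix $A$ with
\[
x=Bz,\qquad \ker(A)=zD\subseteq D^N .
\]
Among all triples $(z,A,B)$ satisfying these two equations, with $A$ linear and $B$ rational, choose one with $N$ minimal. Then
\begin{equation}\label{eq:minimal}
z\notin U_D\quad\text{for every proper subspace }U\subset\Q^N,
\end{equation}
since otherwise restricting $A$ and $B$ to $U$ would lower $N$. After deleting redundant rows, $A$ is a surjection $D^N\to D^{N-1}$.

Put $H=B^*GB$, so that $z^*Hz=0$. The range of $A^*$ has dimension $N-1$ and lies in the hyperplane $\{w\mid z^*w=0\}$, so the two coincide. Hence $Hz+A^*y=0$ for some $y\in D^{N-1}$. Since $A^*$ is injective, the kernel of the self-adjoint linear matrix
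\[
L=\begin{pmatrix}H&A^*\\A&0\end{pmatrix}
\]
is exactly the line spanned by $\zeta=(z,y)$.

In particular $L$ is not full. Take $U_1,U_2\subseteq\Q^{2N-1}$ as in (C3). Then $L$ maps $(U_2)_D$ into $(U_1^\perp)_D$, which has smaller dimension. Therefore $\zeta\in(U_2)_D$. As $L=L^*$, the roles of $U_1$ and $U_2$ can be exchanged, and so $\zeta\in U_D$ for $U=U_1\cap U_2$. By~\eqref{eq:minimal}, the projection of $U$ to the first $N$ coordinates is onto $\Q^N$. Choose a linear section $u\mapsto(u,Eu)$, where $E$ is a rational $(N-1)\times N$ matrix. Because $u_1^*Lu_2=0$ for all $u_1,u_2\in U$, we obtain
\begin{equation}\label{eq:certificate}
H+A^*E+E^*A=0 .
\end{equation}

Let $K\subseteq\Q^N$ be the kernel of $E$, and let $u\in K$. Equation~\eqref{eq:certificate} gives $u^*Hu=0$, so $Bu=0$ by the hypothesis on $G$. Then $Hu=0$, and \eqref{eq:certificate} gives $E^*Au=0$. Thus $K_D\subseteq\ker(E^*A)$. Since $A$ is surjective, $E^*A$ has the same rank as $E$, so this inclusion is an equality. Now $Az=0$ implies $z\in K_D$. But $B$ vanishes on $K$, so $x=Bz=0$, a contradiction.
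\end{proof}

Theorem~\ref{thm:aniso} is a noncommutative counterpart of the Amer--Brumer theorem~\cite{amer,brumer}, which says that $q_1+tq_2$ is anisotropic over $k(t)$ when the quadratic forms $q_1,q_2$ have no common nontrivial zero over $k$. With noncommuting indeterminates, any number of forms is allowed. Positivity in free fields has been studied through evaluation at matrices~\cite{volcic}. The orders constructed below are defined without such evaluations.

\section{Extension of scalars}\label{sec:extension}

Let $V$ be a rational vector space, and $\beta\colon V\times V\to\Q\oplus W$ a bilinear map with $\beta(v,w)^*=\beta(w,v)$. It extends to a Hermitian form on $V\otimes_\Q D(W)$ by
\begin{equation}\label{eq:extend}
\inprod{v\otimes d}{w\otimes d'}=d^*\beta(v,w)\,d'.
\end{equation}
Call a form \emph{anisotropic} when $\inprod vv=0$ implies $v=0$. Theorem~\ref{thm:aniso}, applied to Gram matrices of finite linearly independent families in $V$, shows that \eqref{eq:extend} is anisotropic whenever $\beta$ is.

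\begin{theorem}\label{thm:main}
For every small pre-Hilbert category $\cat H$ there are an ordered division ring $D$ and an embedding $F\colon\cat H\to\preHilb_D$. It reflects positivity and isomorphisms.
\end{theorem}
\begin{proof}
With $A$ ranging over the objects of $\cat H$, put
\[
W=\bigoplus_A\cat H(A,A),\qquad V(X)=\bigoplus_A\cat H(A,X),\qquad \beta(v,w)=(v_A^\dag w_A)_A\in W.
\]
The dagger is a linear involution on $W$, and $\beta$ is anisotropic by Lemma~\ref{lem:basic}(b). Let $D=D(W)$, and let $F(X)=V(X)\otimes_\Q D$ with the form~\eqref{eq:extend}. Morphisms act by postcomposition. Since $\beta(fv,w)=\beta(v,f^\dag w)$, the map $F(f)$ has adjoint $F(f^\dag)$. Clearly $F$ is additive. It sends monos to injections, because $V$ does and $-\otimes_\Q D$ is exact.

We now order $D$. Give $V(X)\oplus\Q^n$ the orthogonal sum of $\beta$ and the dot product. This form is anisotropic, since its two parts take values in the independent subspaces $W$ and $\Q$. Hence so is its extension to $F(X)\oplus D^n$. Define
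\[
D^+=\{\inprod\eta\eta\mid \eta\in F(X)\oplus D^n,\ X\in\cat H,\ n\in\N\}.
\]
This set contains $1$ and is closed under $p\mapsto d^*pd$. The orthogonal sum of two spaces of the form $F(X)\oplus D^n$ is again of that form, because $\cat H$ has dagger biproducts. So $D^+$ is closed under addition, and anisotropy gives $D^+\cap-D^+=\{0\}$. Thus $D$ is an ordered division ring, each $F(X)$ is a pre-Hilbert space, and $F$ is exact by Lemma~\ref{lem:exact}.

To see that $F$ reflects positivity, let $a\colon X\to X$ be self-adjoint, and regard it as an element of $W$. For $\xi=1_X\otimes1$ we have $\inprod\xi{F(a)\xi}=a$. Suppose this lies in $D^+$, say $a=\inprod\eta\eta$ with $\eta\in F(Y)\oplus D^n$. Then the form
\[
(v,u,q)\longmapsto\beta(v,v)+u\cdot u-q^2a\qquad\text{on }V(Y)\oplus\Q^n\oplus\Q
\]
has the nontrivial zero $(\eta,1)$ over $D$. By Theorem~\ref{thm:aniso} it has a nontrivial rational zero $(v,u,q)$. Necessarily $q\neq0$, and the component at $X$ gives $a=|v_X/q|^2\geq0$. In particular $F$ is faithful.

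Finally, if $F(f)$ is bijective, then so is each $\cat H(A,f)$, and $f$ is invertible by the Yoneda lemma.
\end{proof}

If $\cat H$ is only locally small but has a generating set, letting $A$ range over that set still gives an embedding.

The category $\preHilb_D$ need not have dagger kernels. However, the image of $F$ lies in a subcategory that does. This provides the embedding into a category with generators that is asked for in \cite[Section~7.2]{heunen}, apart from the tensor product. Proposition~\ref{prop:noncomm} and Theorem~\ref{thm:monoidal} show that the generator cannot in general be made a monoidal unit.

\begin{corollary}\label{cor:simple}
Every small pre-Hilbert category embeds into a pre-Hilbert category with a simple generator.
\end{corollary}
\begin{proof}
Consider the spaces $F(X)\oplus P$, with $P$ a finite-dimensional pre-Hilbert space over $D$. Call a map between two of them \emph{tame} when it has the form
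\[
t=(F(f)\oplus0)+\sum_{i=1}^nu_i\inprod{v_i}{-}.
\]
Tame maps form an additive dagger category with finite dagger biproducts. Let $\cat K$ have as objects the ranges of tame orthogonal projections, and as morphisms the restrictions of tame maps.

We claim that the null space of $t$ is the range of a tame orthogonal projection. If $k$ is a dagger kernel of $f$, the null space $N$ of $F(f)\oplus0$ is the range of the tame projection $p=F(kk^\dag)\oplus1$. Subtracting from $p$ the projection onto the span of the $pv_i$ gives a tame projection $p_0$ onto $N_0=N\cap\{v_1,\dots,v_n\}^\perp$. Now $N_0\subseteq\ker t$. It has finite codimension there, since $F(f)\oplus0$ maps $\ker t$ into the span of the $u_i$. Adding to $p_0$ the projection onto the finite-dimensional space $(1-p_0)\ker t$ proves the claim.

For a morphism $t$ defined on the range of a tame projection $q$, apply the claim to $(tq,1-q)$. It follows that $\cat K$ has dagger kernels, given by null spaces. So $\cat K$ is a pre-Hilbert category and $F\colon\cat H\to\cat K$ is an embedding. Every linear map out of the space $D$ is tame. Hence $D$ is a generator, monos are injective, and $D$ is simple.
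\end{proof}

Next we turn to tensor products, for which the scalars should commute. Let $\cat H$ be monoidal and locally small, with unit $I$. Then $S=\cat H(I,I)$ is a commutative ring, and each $\cat H(I,X)$ is an $S$-module. Identifying $I\otimes I$ with $I$, we have
\begin{equation}\label{eq:tensor}
(x\otimes y)^\dag(x'\otimes y')=(x^\dag x')(y^\dag y')\qquad(x,x'\colon I\to X,\ \ y,y'\colon I\to Y).
\end{equation}
Thus the positive scalars are closed under products. Moreover $(x,y)\mapsto x\otimes y$ is $S$-bilinear: by~\eqref{eq:tensor}, the difference $d$ of the two sides of any bilinearity law has $|d|^2=0$.

An embedding into pre-Hilbert or Hilbert spaces is called \emph{monoidal} when each component $F$ is lax symmetric monoidal, with a unitary unit map and with linear isometries $F(X)\otimes F(Y)\to F(X\otimes Y)$. For pre-Hilbert spaces we do not require these isometries to be adjointable. Already for the inclusion of $\Hilb$ they are not, since the algebraic tensor product can be a proper dense subspace of the completed one.

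\begin{theorem}\label{thm:monoidal}
Let $\cat H$ be a locally small monoidal pre-Hilbert category whose unit is a generator. There are a real closed field $R$, a set $J$, and a monoidal embedding
\[
\cat H\longrightarrow[J,\preHilb_{R[i]}].
\]
If $I$ is simple, $J$ can be a singleton. If $S$ has at most continuum cardinality, $R[i]$ can be taken isomorphic to $\C$ as a field.
\end{theorem}
\begin{proof}
The ring $S$ is reduced: $s^2=0$ gives $|s^\dag s|^2=0$, so $s^\dag s=0$ and $s=0$. Let $\mathfrak p$ be a minimal prime. Then the localisation $K=S_{\mathfrak p}$ is a field, and $s\in\mathfrak p$ if and only if $st=0$ for some $t\notin\mathfrak p$. As $|st|^2=|s^\dag t|^2$, the ideal $\mathfrak p$ is closed under the dagger. So $K$ inherits an involution; let $K_0$ be its fixed field.

The form $x^\dag y$ extends to $V(X)=\cat H(I,X)\otimes_SK$. The extension is anisotropic. Indeed, if $|x|^2t=0$ with $t\notin\mathfrak p$, then $|xt|^2=0$, so $x$ vanishes in $V(X)$. Consider the set of all values $\inprod vv$, for $v\in V(X)$ and $X\in\cat H$. It contains every $k^*k$. It is closed under sums by biproducts, and under products by~\eqref{eq:tensor}. It omits $-1$, by anisotropy of $V(I\oplus X)$. By the Artin--Schreier theorem it lies in the positive cone of a total field order on $K_0$. Let $R_{\mathfrak p}$ be the real closure. If $K\neq K_0$, then $K=K_0(\delta)$ with $\delta^*=-\delta$ and $\delta^2=-\delta^*\delta<0$. In either case $K$ embeds into $R_{\mathfrak p}[i]$, respecting the involutions.

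For each nonzero $s\in S$ choose a minimal prime not containing $s$, which is possible as $S$ is reduced. Let $J$ be the set of chosen primes. The theory of real closed fields is complete, so all $R_{\mathfrak p}$ with $\mathfrak p\in J$ embed into one real closed field $R$. Put
\[
F_{\mathfrak p}(X)=V(X)\otimes_KR[i].
\]
This is a pre-Hilbert space, because each finite-dimensional subspace of $V(X)$ has an orthogonal basis of vectors $v$ with $\inprod vv>0$. The functor $F_{\mathfrak p}$ is additive and preserves the dagger. Localisations and field extensions are flat, so it is exact by Lemma~\ref{lem:exact}. The lax monoidal structure of $\cat H(I,-)$ passes to $F_{\mathfrak p}$. It is isometric by~\eqref{eq:tensor}, and $F_{\mathfrak p}(I)=R[i]$. If $f\neq0$, then $fx\neq0$ for some $x\colon I\to X$. So $|fx|^2\notin\mathfrak p$ for some $\mathfrak p\in J$, and $F_{\mathfrak p}(f)\neq0$.

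If $I$ is simple, nonzero scalars are monic, so $S$ is a domain and $J=\{(0)\}$. If $S$ has at most continuum cardinality, the L\"owenheim--Skolem theorem lets us take $R$ of exactly that cardinality. Then $R[i]\cong\C$ by Steinitz's classification of algebraically closed fields.
\end{proof}

\section{Completion}\label{sec:completion}

Passing to Hilbert spaces raises two issues. Morphisms must act boundedly, and an injective operator must stay injective on the completion. The following condition deals with both.

\begin{definition}
A pre-Hilbert category is \emph{Archimedean} when:
\begin{enumerate}
\item[(i)] for each morphism $f$ there is $n\in\N$ with $|f|^2\leq n$;
\item[(ii)] a self-adjoint $a$ is positive whenever $a+\frac1n\geq0$ for all $n\geq1$.
\end{enumerate}
\end{definition}

The next lemma says that epimorphisms have dense range in the sense of the order.

\begin{lemma}\label{lem:dense}
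In an Archimedean pre-Hilbert category, let $e\colon Z\to Y$ be epic, let $y\colon A\to Y$, and let $c\colon A\to A$ be self-adjoint. If $c+|y-ew|^2\geq0$ for all $w\colon A\to Z$, then $c\geq0$.
\end{lemma}
\begin{proof}
Consider the self-adjoint endomorphism
\[
b=\begin{pmatrix}c+|y|^2&-y^\dag\\-y&1\end{pmatrix}
\]
of $A\oplus Y$. Fix $n\geq1$. The morphism $t=|e|^2+\frac1n$ is invertible by Lemma~\ref{lem:basic}(c). Put $w=t^{-1}e^\dag y$. Using $e^\dag y=tw$, we find
\[
d:=c+|y|^2-w^\dag tw=c+|y-ew|^2+\tfrac1n|w|^2\geq0,
\]
and
\[
(1\oplus e)^\dag b\,(1\oplus e)+(0\oplus\tfrac1n)
=(d\oplus0)+\begin{pmatrix}-w^\dag\\1\end{pmatrix}t\begin{pmatrix}-w&1\end{pmatrix}\geq0 .
\]
Since $n$ was arbitrary, (ii) gives $(1\oplus e)^\dag b\,(1\oplus e)\geq0$. Now $1\oplus e$ is epic, so $b\geq0$ by Lemma~\ref{lem:basic}(d). Hence $c=(1,y)^\dag b\,(1,y)\geq0$.
\end{proof}

Let $\cat H$ be locally small and Archimedean. A \emph{state} on an object $A$ is a real-valued $\Q$-linear function $\phi$ on the self-adjoint endomorphisms of $A$ that is nonnegative on positive ones and has $\phi(1)=1$. By (i) and the inequality $\pm2a\leq1+a^2$, each self-adjoint $a$ lies between two integers. So the states on $A$ form a compact space under pointwise convergence.

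A set $\Sigma$ of states on $A$ \emph{detects positivity} when each self-adjoint $c\not\geq0$ has $\phi(c)<0$ for some $\phi\in\Sigma$. The set of all states does so. Indeed, $p(a)=\inf\{q\in\Q\mid a\leq q\}$ is sublinear, and $p(-c)>0$ by (ii). The Hahn--Banach argument gives a $\Q$-linear $\phi\leq p$ with $\phi(-c)=p(-c)$, and any such $\phi$ is a state.

Call a state $\phi$ on $A$ \emph{regular} when
\[
\inf_{w\colon A\to Z}\phi(|y-ew|^2)=0
\]
for every epi $e\colon Z\to Y$ and every $y\colon A\to Y$. We find regular states by meeting these requirements one at a time, in the manner of Rasiowa and Sikorski~\cite{rasiowa}.

\begin{lemma}\label{lem:regular}
Let $\Sigma$ be a closed set of states on $A$ that detects positivity. If $\cat H$ is countable, or $\Sigma$ is a singleton, then the regular states in $\Sigma$ detect positivity.
\end{lemma}
\begin{proof}
First let $\Sigma=\{\phi\}$. If $\phi(|y-ew|^2)\geq\frac1n$ for all $w$, then $|y-ew|^2-\frac1n\geq0$ for all $w$. Lemma~\ref{lem:dense} gives $-\frac1n\geq0$, contradicting $\phi(1)=1$. So $\phi$ is regular.

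Now let $\cat H$ be countable, and $c\not\geq0$. By (ii), some $c_0=c+\frac1n$ is not positive. List the pairs $(e,y)$ as $(e_k,y_k)_{k\geq1}$, each pair occurring infinitely often. By Lemma~\ref{lem:dense} we can choose $w_k$ inductively so that
\[
c_k=c_{k-1}+|y_k-e_kw_k|^2
\]
is not positive. The sets $\{\phi\in\Sigma\mid\phi(c_k)\leq0\}$ are nonempty, compact and decreasing, so some $\phi$ lies in all of them. Then $\phi(c)<0$, and
\[
\sum_k\phi(|y_k-e_kw_k|^2)\leq-\phi(c_0)<\infty .
\]
The terms tend to zero and each pair recurs infinitely often, so $\phi$ is regular.
\end{proof}

\begin{theorem}\label{thm:hilb}
A countable pre-Hilbert category has an embedding into $\Hilb$ that reflects positivity if and only if it is Archimedean. The embedding can be chosen to take values in separable spaces, and it reflects isomorphisms.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) hold in $\Hilb$, and such an embedding transfers them to $\cat H$.

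Conversely, let $\cat H$ be Archimedean, and let $\phi$ be a regular state on $A$. Equip $\cat H(A,X)$ with the semidefinite form $\frac12\phi(x^\dag y+y^\dag x)$. Its Hausdorff completion $F_\phi(X)$ is a separable real Hilbert space. If $|f|^2\leq n$, then postcomposition with $f$ extends to an operator $F_\phi(f)$ of norm at most $\sqrt n$. This defines an additive dagger functor. Regularity says that $F_\phi(e)$ has dense range when $e$ is epic. Taking adjoints, $F_\phi(m)$ is injective when $m$ is monic.

For each self-adjoint $c\colon A\to A$ that is not positive, Lemma~\ref{lem:regular} provides a regular state $\phi_c$ on $A$ with $\phi_c(c)<0$. Let $F$ be the complexification of the Hilbert direct sum of the countably many functors $F_{\phi_c}$. It is well defined on morphisms because the norm bounds do not depend on the state. It is exact by Lemma~\ref{lem:exact}. The class $v$ of $1_A$ in $F_{\phi_c}(A)$ has $\inprod v{F(c)v}=\phi_c(c)<0$. So $F$ reflects positivity, and is therefore faithful.

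If $F(f)$ is invertible, then $|f|^2\geq\frac1n$ and $|f^\dag|^2\geq\frac1n$ for some $n$. Both are invertible by Lemma~\ref{lem:basic}(c), and hence so is $f$.
\end{proof}

The same method handles tensor products. Part (b) below is the corrected form of \cite[Theorem~4]{heunen}. It applies to $\Hilb$ itself, and has no restriction on size.

\begin{theorem}\label{thm:monoidalhilb}
Let $\cat H$ be a locally small Archimedean monoidal pre-Hilbert category whose unit is a nonzero generator.
\begin{enumerate}
\item[(a)] If $\cat H$ is countable, it has a monoidal embedding into $[J,\Hilb]$ for some set $J$.
\item[(b)] If its self-adjoint scalars are totally ordered, it has a monoidal embedding into $\Hilb$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S_0\subseteq S$ be the ring of self-adjoint scalars, and $\Sigma$ the closed set of multiplicative states on $I$. The positive scalars contain all squares of $S_0$ and are closed under sums and products, and each element of $S_0$ is below an integer. In this situation the Kadison--Dubois theorem \cite[Theorem~5.4.4]{marshall} says that $a\in S_0$ is positive if $\phi(a)>0$ for all $\phi\in\Sigma$. Together with (ii), this shows that $\Sigma$ detects positivity. In case (b) there is only one state on $I$, since each element of $S_0$ determines a cut in $\Q$. In both cases, Lemma~\ref{lem:regular} shows that the set $J$ of regular members of $\Sigma$ detects positivity.

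Let $\phi\in J$. As $S$ is integral over $S_0$, we can extend $\phi$ to a ring homomorphism $S\to\C$. If $s^\dag=-s$, then $\phi(s)^2=-\phi(|s|^2)\leq0$, so the extension preserves the involution. For $x_1,\dots,x_n\colon I\to X$, the Hermitian matrix $(\phi(x_j^\dag x_k))$ is nonnegative on $\phi(S)^n$. Either $\phi(S)$ is dense in $\C$, or it is a dense subring of $\R$ and the matrix is real. In both cases the matrix is positive semidefinite. Hence $\phi(x^\dag y)$ defines a semidefinite form on $\cat H(I,X)\otimes_S\C$. Let $F_\phi(X)$ be the Hausdorff completion.

If $n-|f|^2=|h|^2$, applying semidefiniteness to the $hx_j$ shows that $f$ acts with norm at most $\sqrt n$. So $F_\phi$ is an additive dagger functor to $\Hilb$. It is exact by regularity, as in Theorem~\ref{thm:hilb}. By~\eqref{eq:tensor}, the maps $(x,y)\mapsto x\otimes y$ extend to coherent isometries on Hilbert tensor products, and $F_\phi(I)=\C$. Finally, if $f\neq0$, choose $x\colon I\to X$ with $fx\neq0$. Then $-|fx|^2$ is not positive, so $\phi(|fx|^2)>0$ and $F_\phi(f)\neq0$ for some $\phi\in J$.
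\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Diagram chasing}\label{subsec:chasing}

Take a set of at most $\kappa$ morphisms in a pre-Hilbert category, with $\kappa$ infinite. Close it under composition, daggers, rational linear combinations, chosen dagger biproducts and chosen dagger kernels. At the same time, for each positive $a$ that arises, add some $f$ with $a=|f|^2$. The result is a pre-Hilbert subcategory of cardinality at most $\kappa$, whose inclusion is exact and reflects positivity. It is Archimedean if the original category is.

Consequently, Theorem~\ref{thm:main} allows one to chase vectors through any small diagram in any pre-Hilbert category. Theorem~\ref{thm:hilb} allows one to treat any countable diagram in any Archimedean pre-Hilbert category as a diagram of separable Hilbert spaces.

\subsection{Functor categories}

Suppose that the dagger need only be preserved up to an isomorphism of the base field, and that the scalars obey the size restriction of~\cite{heunen}. Then Theorem~\ref{thm:monoidal} proves the conjecture of \cite[Section~7.2]{heunen}, with a discrete index category. If one insists on the usual conjugation of $\C$ in each component, the conjecture fails even for Archimedean categories, by Proposition~\ref{prop:ulam}. It holds for the countable Archimedean ones, by Theorem~\ref{thm:monoidalhilb}(a).

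\subsection{Fullness}

The embedding of Theorem~\ref{thm:main} cannot in general be full. Any two nonzero pre-Hilbert spaces admit a nonzero adjointable map between them, whereas the objects $(\C,0)$ and $(0,\C)$ of $\Hilb\times\Hilb$ do not.

\subsection{Commutativity}

Theorems~\ref{thm:monoidal} and~\ref{thm:hilb} give sufficient conditions for an embedding over a commutative field, and Proposition~\ref{prop:noncomm} shows that some condition is needed. We do not know an intrinsic condition that is both necessary and sufficient.

\appendix
\section{Three counterexamples}\label{sec:examples}

In~\cite{heunen}, a scalar $M$ \emph{bounds} $g\colon X\to Y$ when $|gx|^2\leq|M|^2|x|^2$ for all $x\colon I\to X$. This is the meaning of condition~5 in the Introduction. The first example exploits the fact that $M$ may be infinitely large.

\begin{proposition}\label{prop:ultra}
There is a small category satisfying conditions 1--5 that has no faithful additive functor, and hence no faithful exact functor, to $\Hilb$.
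\end{proposition}
\begin{proof}
Take the ultrapower of the category of complex matrices along a nonprincipal ultrafilter on $\N$. Its objects are classes of sequences of natural numbers, and its morphisms are classes of sequences of matrices. It is a monoidal pre-Hilbert category whose unit is a simple generator, because these properties can be checked coordinatewise. Its scalars have continuum cardinality. Each morphism is bounded by the class of its sequence of operator norms.

Let $X$ be the class of $(k)_{k}$, and $a\colon X\to X$ the class of $(\mathrm{diag}(1,\dots,k))_k$. For $n\geq1$, the $n$th basis vectors define a nonzero $x_n\colon I\to X$ with $ax_n=nx_n$. If $F$ is faithful and additive, every positive integer is therefore an eigenvalue of $F(a)$. So $F(a)$ is unbounded.
\end{proof}

The second example uses twisted Laurent series, a standard source of ordered involutive division rings~\cite{holland}. The argument about ternary forms in the next lemma comes from the theory of semiorderings~\cite{prestel}.

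\begin{lemma}\label{lem:cube}
Let $K$ be a commutative ordered division ring. A self-adjoint operator $T$ with $T^3=2$ on a nonzero pre-Hilbert space over $K$ is a scalar.
\end{lemma}
\begin{proof}
Let $K_0$ be the fixed field of the involution. Suppose that $2$ has no cube root in $K_0$. For $v\neq0$, the vectors $v,Tv,T^2v$ then span a three-dimensional $K_0$-space $P$ that is invariant under $T$. All $\inprod v{T^nv}$ lie in $K_0$, so the inner product is a symmetric $K_0$-valued form on $P$. Diagonalise it with entries $d,dp,dq\in K^+\setminus\{0\}$.

Let $s_0,\dots,s_3$ denote sums of squares in $K_0$. Multiplying by $d$ shows that
\begin{equation}\label{eq:ternary}
s_0+s_1p+s_2q=0\quad\text{implies}\quad s_0=s_1=s_2=0 .
\end{equation}
Suppose $1+s_0+s_1p+s_2q+s_3pq=0$, and put $r=s_2+s_3p$. Multiplying by $r$ gives $(1+s_0+s_1p)r+r^2q=0$. After expanding the first term, this has the shape~\eqref{eq:ternary}, so $r=0$. Then $1+s_0+s_1p=0$, which contradicts~\eqref{eq:ternary}. By the Artin--Schreier theorem, $K_0$ thus has a total field order with $p,q>0$. For that order the form on $P$ is definite, so $T|_P$ is diagonalisable over the real closure. But its characteristic polynomial $\lambda^3-2$ does not split there.

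Hence $\theta^3=2$ for some $\theta\in K_0$, and
\[
\bigl((T+\theta/2)^2+3(\theta/2)^2\bigr)(T-\theta)=T^3-2=0 .
\]
The first factor is injective by positivity of the inner product. So $T=\theta$.
\end{proof}

\begin{proposition}\label{prop:noncomm}
There is a small nontrivial pre-Hilbert category $\cat M$ such that every additive dagger functor $\cat M\to\preHilb_K$ is zero, for every commutative ordered division ring $K$. There is also a small category satisfying conditions 1, 2, 4 and 5 with no embedding into any $[J,\preHilb_K]$ for such $K$.
\end{proposition}
\begin{proof}
Let $\theta=\sqrt[3]2$, $\omega=e^{2\pi i/3}$ and $L=\Q(\theta,\omega)\subseteq\C$. Let $\sigma$ be the automorphism of $L$ that fixes $\omega$ and sends $\theta$ to $\omega\theta$. Let $D$ be the division ring of Laurent series $\sum c_ny^n$ over $L$ with $yc=\sigma(c)y$. Since $\overline{\sigma(c)}=\sigma^{-1}(\bar c)$, the formula
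\[
\Bigl(\sum c_ny^n\Bigr)^*=\sum y^n\bar c_n
\]
defines an involution. For nonzero $d_j\in D$, the lowest term of $\sum_jd_j^*d_j$ has the form $y^n(\sum\bar cc)y^n$ with a nonempty sum of nonzero $c\in L$, and so does not vanish. Hence the finite sums $\sum d_j^*d_j$ make $D$ an ordered division ring.

Let $\cat M$ be a small category of finite-dimensional pre-Hilbert spaces over $D$ containing each of them up to a unitary. The object $D$ has endomorphism ring $D$. Let $F\colon\cat M\to\preHilb_K$ be an additive dagger functor. By Lemma~\ref{lem:cube}, $F(\theta)$ is a scalar, so it commutes with $F(y)$. Thus $F$ annihilates the invertible morphism $y\theta-\theta y=(\omega-1)\theta y$. It follows that $F(D)=0$. Every object is isomorphic to some $D^n$, so $F=0$.

For the second claim, define $\cat Q$ in the same way from $\Q$. Give $\cat Q\times\cat M$ the square-zero tensor product
\[
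(U,X)\otimes(U',X')=\bigl(U\otimes_\Q U',\ (U\otimes_\Q X')\oplus(U'\otimes_\Q X)\bigr),
\]
with the same formula on morphisms and the evident unitary coherence maps. This is a monoidal pre-Hilbert category with simple unit $(\Q,0)$. Morphisms out of the unit involve only the first factor, so every morphism has a bound. Every exact dagger functor to $\preHilb_K$ vanishes on the second factor.
\end{proof}

The last example combines Dixmier's algebra of Borel functions modulo meagre sets with an Ulam matrix.

\begin{proposition}\label{prop:ulam}
There is an Archimedean monoidal pre-Hilbert category of cardinality at most $\aleph_1$, whose unit is a nonzero generator, such that every exact dagger functor to $\Hilb$ or $\preHilb_\C$ sends the unit to zero.
\end{proposition}
\begin{proof}
Let $\Omega=\omega_1^{\N}$ be the countable power of the discrete space $\omega_1$. It is completely metrisable, so it is not meagre in itself. Let $S$ be the ring of bounded complex Borel functions on $\Omega$, modulo those that vanish outside a meagre set. Take as objects the orthogonal projections in the matrix rings $M_n(S)$, and as morphisms $p\to q$ the matrices $f$ with $f=qfp$. Kernel projections and positive square roots can be formed pointwise, and are Borel. So this is a pre-Hilbert category, in which positivity means pointwise positivity outside a meagre set. It is therefore Archimedean. The Kronecker product makes it monoidal, and the unit is a generator.

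For $n\in\N$ and $\alpha<\omega_1$, let $b_{n,\alpha}\in S$ be the indicator function of $\{s\in\Omega\mid s(n)=\alpha\}$, and put
\[
f_\alpha=\sum_{n\geq0}2^{-n}b_{n,\alpha}.
\]
Each $f_\alpha$ is nonzero on a dense open set, and hence monic. Close these $\aleph_1$ morphisms as in Subsection~\ref{subsec:chasing}, also adding tensor products, coherence maps, and morphisms out of $I$ that distinguish parallel pairs. This gives a category $\cat H$ with the stated structure and size.

Let $F$ be an exact dagger functor on $\cat H$, and $v\in F(I)$. For fixed $n$, the projections $F(b_{n,\alpha})$ are mutually orthogonal. By Bessel's inequality, all but countably many of them annihilate $v$. So there is an $\alpha$ with $F(b_{n,\alpha})v=0$ for all $n$. The remainder $g_N=f_\alpha-\sum_{n<N}2^{-n}b_{n,\alpha}$ satisfies $|g_N|^2\leq4^{1-N}$. Therefore
\[
\|F(f_\alpha)v\|=\|F(g_N)v\|\leq2^{1-N}\|v\|
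\]
for all $N$, and $F(f_\alpha)v=0$. As $F(f_\alpha)$ is injective, $v=0$.
\end{proof}

\end{document}
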